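\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\row}{\operatorname{Row}}
\newcommand{\bg}{\bar g}

\begin{document}

\title{Rowmotion and comparability graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E18, 06A07}
\keywords{autonomous subset, chain polytope, comparability graph, graded poset, ordinal sum, $P$-partition, piecewise-linear toggle, rowmotion}

\begin{abstract}
Hopkins conjectured that posets with isomorphic comparability graphs have the same orbit structure under piecewise-linear rowmotion on $P$-partitions of each height $\ell$, and he proved this for $\ell=1$. Using toggles on the chain polytope, we show that the conjecture is false for every $\ell\geq 2$. At height two we determine all the orbits for a family of ordinal sums, in terms of involutions on the gaps of numerical semigroups. This gives a counterexample with sixteen elements. It also shows that the orbits of two posets with the same comparability graph can imitate the cycles of any two permutations of the same sign. On the other hand, we prove that the conjecture holds at every height for graded posets.
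\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textbf{Rowmotion} is a permutation of the order ideals of a finite poset $P$, studied in~\cite{BS74,CF95} and named in~\cite{SW12}. Einstein and Propp~\cite{EP21} extended it to a piecewise-linear map on the order polytope. For each positive integer $\ell$, their map permutes the $P$-partitions of height $\ell$, and $\ell=1$ is the original action.

The number of $P$-partitions of height $\ell$ depends only on the \textbf{comparability graph} of $P$. Stanley~\cite{Sta86} explained this by a bijection with the lattice points of a dilated chain polytope, which is defined by that graph alone. Hopkins~\cite{Hop22} asked whether rowmotion shares this invariance. He proved that when $\ell=1$, two posets with isomorphic comparability graphs have orbits that match in both size and total down-degree. He conjectured the same for all $\ell$ (Conjecture~\ref{conj:hopkins} below). His survey~\cite[\S2]{Hop24} appeals to this expected invariance in order to list the posets with good dynamics only up to their comparability graphs.

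Related results have all been positive. Rectangles and trapezoids have different comparability graphs, but Hopkins predicted that they behave as though the graphs were the same. Their orbit structures were shown to agree at height one by Dao, Wellman, Yost-Wolff, and Zhang~\cite{DWYZ}, and at all heights by Johnson and Liu~\cite{JL}. For graded $P$, Pechenik~\cite[Corollary~5.2]{Pec} proved comparability invariance for rowmotion on the order ideals of $P\times[\ell]$. Those ideals are in bijection with $P$-partitions of height $\ell$, but the action is a different one from ours.

In this paper we settle the conjecture. Our tool is Joseph's description~\cite{Jos19} of rowmotion as a product of toggles on the chain polytope. These toggles depend only on the comparability graph, and the partial order merely specifies the sequence in which they are applied. Thus the conjecture compares two products of the same involutions. Moreover, the toggles inside an autonomous subset of $P$ communicate with those outside through a single number. This lets us study such a subset as a device with an input and an output.

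In Section~\ref{sec:two} we apply this to ordinal sums whose summands are disjoint unions of two chains. At height two, rowmotion sends two units around the ordinal sum, and each summand changes the time interval between them by an explicit involution. From this we obtain every orbit (Theorem~\ref{thm:orbits}). The involutions do not commute, so the order of the summands matters, although the comparability graph does not detect it. We get two posets with sixteen elements and the same comparability graph on which rowmotion has orders $1386$ and $1155$ (Theorem~\ref{thm:sixteen}). The down-degree part of the conjecture can fail even when the orbit sizes agree (Proposition~\ref{prop:ddeg}). In fact, the involutions generate all finitely supported permutations, and so the two orbit structures can be prescribed almost arbitrarily (Theorem~\ref{thm:universal}).

In Section~\ref{sec:graded} we show that a graded autonomous subset can always be dualized without changing the orbit structure. Hence the conjecture is true for graded posets (Corollary~\ref{cor:graded}), which are the ones relevant to rowmotion in~\cite{Hop24}. The same computation carries our counterexample to every height $\ell\geq2$ (Theorem~\ref{thm:heights}).

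Section~\ref{sec:background} contains the background and the two published results that we use. Some remaining questions are collected in Section~\ref{sec:future}. None of the proofs relies on a computer.

\section{Toggles and comparability graphs}\label{sec:background}

\subsection{Poset terminology and notation}

All posets are finite, and maps are composed from right to left. We write $[n]$ for a chain with $n$ elements, so $[0]$ is empty. The \textbf{ordinal sum} $P\oplus Q$ is obtained from the disjoint union $P\sqcup Q$ by placing every element of $P$ below every element of $Q$. A poset is \textbf{graded} if all its maximal chains have the same size.

The \textbf{comparability graph} of $P$ has vertex set $P$, with an edge between each two distinct comparable elements. Permuting the summands of an ordinal sum does not change this graph.

\begin{defn}
A nonempty subset $A\subseteq P$ is \textbf{autonomous} if each element of $P\setminus A$ is below all of $A$, above all of $A$, or incomparable with all of $A$. To \textbf{dualize} $A$ is to reverse the order relations within $A$ and keep all the others.
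\end{defn}

\begin{thm}[\cite{DPW85}]\label{thm:dpw}
Two posets on the same set have the same comparability graph if and only if one is obtained from the other by a finite sequence of dualizations of autonomous subsets.
\end{thm}

\subsection{Toggles on the chain polytope}

A \textbf{$P$-partition of height $\ell$} is a weakly order-reversing map $f:P\to\{0,\dots,\ell\}$. The toggle $t_x$ replaces $f(x)$ by
$$\max_{y>x}f(y)+\min_{y<x}f(y)-f(x),$$
where an empty maximum is $0$ and an empty minimum is $\ell$. Piecewise-linear rowmotion is $t_{x_1}\cdots t_{x_n}$ for any linear extension $(x_1,\dots,x_n)$ of $P$. Put
$$(\nabla f)(x)=f(x)-\max_{y>x}f(y).$$
The \textbf{down-degree} of $f$ is $\sum_x(\nabla f)(x)$. It is the sum, over $1\leq i\leq \ell$, of the number of maximal elements of the order ideal $\{x: f(x)\geq i\}$. (For order-preserving conventions, replace $f$ by $\ell-f$.)

\begin{defn}
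A \textbf{labeling} of $P$ is a map $g:P\to\zz_{\geq0}$. The \textbf{weight} of a chain is the sum of its labels. Let $\mu(g)$ be the largest weight of a chain, and let $m_x(g)$ be the largest weight of a chain containing $x$. Set
$$\calc_\ell(P)=\{g:\mu(g)\leq \ell\}.$$
The \textbf{slack} of $g\in\calc_\ell(P)$ is $\ell-\mu(g)$. The \textbf{chain polytope toggle} $\tau_x$ at height $\ell$ replaces $g(x)$ by $\ell-m_x(g)$ and keeps the other labels.
\end{defn}

The following is stated in~\cite{Sta86,Jos19} for real labelings with $\ell=1$. Our version is obtained by multiplying by $\ell$ and restricting to integer points.

\begin{thm}[{\cite[\S3]{Sta86}, \cite[\S3.4]{Jos19}}]\label{thm:joseph}
The map $\nabla$ is a bijection from the $P$-partitions of height $\ell$ to $\calc_\ell(P)$. Each $\tau_x$ is an involution of $\calc_\ell(P)$. For any linear extension $(x_1,\dots,x_n)$ of $P$, the bijection $\nabla$ carries piecewise-linear rowmotion to
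$$\row_P=\tau_{x_n}\cdots\tau_{x_2}\tau_{x_1}.$$
\end{thm}

We therefore work only with $\calc_\ell(P)$. The \textbf{total} of an orbit $\calo$ is
$$\|\calo\|=\sum_{g\in\calo}\sum_{x\in P}g(x),$$
which is the sum of the down-degrees of the corresponding $P$-partitions. In this notation, Hopkins's conjecture reads as follows.

\begin{conj}[{\cite[\S4]{Hop22}}]\label{conj:hopkins}
Let $P$ and $Q$ have isomorphic comparability graphs, and let $\ell\geq1$. There is a bijection $\varphi$ from the $\row_P$-orbits of $\calc_\ell(P)$ to the $\row_Q$-orbits of $\calc_\ell(Q)$ such that every orbit $\calo$ satisfies
\begin{enumerate}
\item $\#\calo=\#\varphi(\calo)$,
\item $\|\calo\|=\|\varphi(\calo)\|$.
\end{enumerate}
\end{conj}

\subsection{Toggling an autonomous subset}

Autonomous subsets also underlie the arguments in~\cite{Hop22,Pec}. On the chain polytope they behave especially simply.

\begin{lemma}\label{lem:autonomous}
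Let $A\subseteq P$ be autonomous and $g\in\calc_\ell(P)$. Let $\kappa$ be the largest weight of a chain, possibly empty, of elements outside $A$ that are comparable with $A$.
\begin{enumerate}
\item For $x\in A$, the toggle $\tau_x$ acts on $g|_A$ as the toggle of the poset $A$ at height $\ell-\kappa$.
\item The numbers $\mu(g)$ and $m_y(g)$, for $y\notin A$, depend on $g|_A$ only through $\mu(g|_A)$.
\item We have $\row_P=URD$, where $R$ toggles $A$ along a linear extension of $A$, and $U$ and $D$ are products of toggles outside $A$. The same $U$ and $D$ work after $A$ is dualized.
\end{enumerate}
\end{lemma}

\begin{proof}
The chains that meet $A$ are exactly the unions of a nonempty chain of $A$ with a chain of outside elements comparable with $A$. The two parts can be chosen independently, which gives (1) and (2). For (3), choose a linear extension that lists first the elements below $A$, then $A$, and then the rest.
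\end{proof}

\section{Ordinal sums at height two}\label{sec:two}

\subsection{Blocks and tokens}

\begin{defn}
For coprime positive integers $p$ and $q$ with $pq>1$, the \textbf{block} $B(p,q)$ is the poset $[p-1]\sqcup[q-1]$. A \textbf{stack} is an ordinal sum $P=B_1\oplus\cdots\oplus B_k$ of blocks $B_i=B(p_i,q_i)$. Its \textbf{lap time} is
$$L=1+\sum_{i=1}^k(p_iq_i-1).$$
\end{defn}

We draw a labeling $g$ of $B(p,q)$ using $\mu(g)$ tokens on each of the two cycles $\zz/p\zz$ and $\zz/q\zz$. If the first chain is $x_1<\dots<x_{p-1}$, then $g(x_j)$ tokens go at position $j$ of the first cycle, and its remaining tokens go at position $0$. The second chain is drawn in the same way on the second cycle. At least one of the two cycles has no token at position $0$. We say that the block \textbf{holds} $\mu(g)$ \textbf{units}. For a labeling in $\calc_\ell(P)$ of a stack, the slack and the numbers of units held by the blocks add up to $\ell$.

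\begin{prop}\label{prop:tokens}
Rowmotion on a stack visits $B_1,\dots,B_k$ in order. The block $B_1$ receives as many units as there is slack. A block that receives $s$ units does the following.
\begin{enumerate}
\item[(i)] It adds $s$ tokens at position $0$ of each cycle.
\item[(ii)] It advances every token by one position.
\item[(iii)] It removes $s'$ tokens from position $0$ of each cycle, where $s'$ is as large as possible, and passes on $s'$ units.
\end{enumerate}
The units passed on by $B_k$ form the new slack.
\end{prop}

\begin{proof}
Suppose the slack is $s$ when we reach the block $B$. By Lemma~\ref{lem:autonomous}(1), the block is toggled at height $h=\mu(g|_B)+s$, and its two chains are toggled independently. After step (i), the number of tokens at position $0$ of the first cycle is $h-\sum_j g(x_j)$. The toggle $\tau_{x_j}$ exchanges this number with $g(x_j)$. Making these exchanges for $j=1,\dots,p-1$ in turn is step (ii), and likewise on the second cycle. The heaviest chain of $B$ now has weight $h-s'$, so the slack is $s'$.
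\end{proof}

We call one pass through the stack a \textbf{sweep}. A unit that leaves $B_i$ enters $B_{i+1}$ in the same sweep. It is convenient to consider also the \textbf{open stack}, which obeys the same rules except that we choose when units enter $B_1$, and units leaving $B_k$ are discarded.

Suppose a lone unit enters $B(p,q)$ in sweep $a$. After sweep $n$ its two tokens are at position $n+1-a$, so it leaves in sweep $a+pq-1$. Hence a lone unit entering a stack in sweep $a$ leaves it in sweep $a+L-1$. Let $y_d$ be the labeling after it has spent $d$ sweeps in the stack, for $0\leq d\leq L-1$, where $y_0$ is the zero labeling. These labelings form one orbit of size $L$ at height one. Since $B(p,q)$ has $pq-1$ labelings holding one unit, we conclude that
\begin{equation}\label{eq:height-one}
\calc_1(P)=\{y_0,y_1,\dots,y_{L-1}\}.
\end{equation}
In particular, $L$ is the number of order ideals of $P$.

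\subsection{Two units in a block}

When a block holds two units, a token of one can leave together with a token of the other. The next definition records when this happens.

\begin{defn}
Let $G(p,q)$ be the set of nonnegative integers of the form $pq-ip-jq$ with $i,j\geq1$. Define $\sigma_{p,q}:\zz_{\geq0}\to\zz_{\geq0}$ by
$$\sigma_{p,q}(pq-ip-jq)=|ip-jq|$$
on $G(p,q)$, and let $\sigma_{p,q}$ fix every other integer.
\end{defn}

In such an expression we have $1\leq i<q$ and $1\leq j<p$. Coprimality then shows that $i$ and $j$ are unique, that $ip\neq jq$, and that $0\notin G(p,q)$. If $ip>jq$, then $ip-jq=pq-(q-i)p-jq$ lies in $G(p,q)$ and is sent back to $pq-ip-jq$. The case $ip<jq$ is symmetric, so $\sigma_{p,q}$ is an involution preserving $G(p,q)$. (Classically, $G(p,q)$ is the set of gaps of the numerical semigroup generated by $p$ and $q$.)

\begin{ex}\label{ex:small}
We have $G(1,q)=\varnothing$, $G(2,3)=\{1\}$, and $G(2,5)=\{1,3\}$, and in these cases $\sigma_{p,q}$ is the identity. Also $G(3,4)=\{1,2,5\}$, and $\sigma_{3,4}$ is the transposition $(1\ 5)$.
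\end{ex}

\begin{lemma}\label{lem:scatter}
Suppose an empty block $B(p,q)$ receives two units, in sweeps $a\leq b$, and no others. Let $\delta=b-a$, and let $\chi$ be $1$ if $\delta\in G(p,q)$ and $0$ otherwise. Then units leave in sweeps $a'\leq b'$, where
$$b'-a'=\sigma_{p,q}(\delta),\qquad a'+b'=a+b+2(pq-1)-\chi pq.$$
If $\chi=0$, then $a'=a+pq-1$ and $b'=b+pq-1$.
\end{lemma}

\begin{proof}
If $\delta\geq pq$, the units are never in the block together and there is nothing to prove. Assume $\delta<pq$, and index sweep $n$ by $T=n+1-a$. After step (ii) of that sweep, and until something leaves, the first unit has its tokens at position $T$. If $T>\delta$, the second unit has its tokens at position $T-\delta$.

The two tokens of a single unit cannot both be at position $0$ when $1\leq T<pq$. So a departure with $T<pq$ must use one token from each unit. Say it uses the token of the first unit on the first cycle. Then $T=pq-ip$ and $T-\delta=jq$ with $i,j\geq1$, so $\delta=pq-ip-jq$. The other possibility gives $T=pq-jq$ and the same formula for $\delta$.

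\textbf{Case 1: $\delta\notin G(p,q)$.} The first departure is at $T=pq$. Tokens at the same position are indistinguishable, so we may regard the remaining tokens as those of the second unit. They leave at $T=\delta+pq$.

\textbf{Case 2: $\delta=pq-ip-jq\in G(p,q)$.} The two mixed pairs of tokens reach position $0$ at $T=pq-ip$ and $T=pq-jq$, respectively. These values are distinct and lie strictly between $\delta$ and $pq$. One pair leaves at the smaller value and the other at the larger. Their difference is $\sigma_{p,q}(\delta)$ and their sum is $\delta+pq$, as required.
\end{proof}

\subsection{The orbits of a stack}

For a stack $P$, write $G_i=G(p_i,q_i)$ and $\sigma_i=\sigma_{p_i,q_i}$. For $d\geq0$, let $\chi_i(d)$ be $1$ if $\sigma_{i-1}\cdots\sigma_1(d)\in G_i$ and $0$ otherwise. Set
$$\pi=\sigma_k\cdots\sigma_2\sigma_1,\qquad w(d)=\sum_{i=1}^k\chi_i(d)\,p_iq_i.$$

\begin{thm}\label{thm:orbits}
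Let $P$ be a stack whose lap time $L$ is odd, and suppose every element of every $G_i$ is less than $L/2$. The rowmotion orbits of $\calc_2(P)$ are in bijection with the cycles of $\pi$ on $\{0,1,\dots,(L-1)/2\}$. The orbit $\calo$ corresponding to a cycle $Z$ satisfies
$$\#\calo=\sum_{d\in Z}\Big(L-\frac{w(d)}2\Big),\qquad
\|\calo\|=\sum_{d\in Z}\sum_{i=1}^k\big(2-\chi_i(d)\big)(2p_iq_i-p_i-q_i).$$
\end{thm}

\begin{proof}
The labelings in $\calc_2(P)$ with positive slack are $y_0,\dots,y_{L-1}$, by~\eqref{eq:height-one}. Every orbit contains one of them. Otherwise no unit would ever leave $B_k$, and eventually no unit would pass between blocks at all. But a nonempty block that receives nothing must release a unit, by the Chinese remainder theorem.

Next we find the first return from $y_d$ to this set. Let two units enter the open stack in sweeps $-d$ and $0$, and call this the \textbf{run} of $d$. Just before sweep $0$ the labeling is $y_d$. Applying Lemma~\ref{lem:scatter} to $B_1,\dots,B_k$ in turn, we see that the units leave the stack in sweeps $a'\leq b'$ with
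$$b'-a'=\pi(d),\qquad a'+b'=-d+2(L-1)-w(d).$$
In sweeps $0,\dots,a'$ the run agrees with rowmotion at height two, and the slack first becomes positive again at the end of sweep $a'$.

If $d=0$, we are back at $y_0$ after $L$ sweeps, and this is the orbit for the cycle $\{0\}$. If $d>0$, then one unit remains in the stack, and it needs exactly $\pi(d)$ further sweeps to leave. So the first return is
\begin{equation}\label{eq:return}
y_d\longmapsto y_{L-\pi(d)},\qquad\text{after }a'+1=L-\frac{d+\pi(d)+w(d)}2\text{ sweeps}.
\end{equation}
For $d>L/2$ we have $\pi(d)=d$ and $w(d)=0$, so $y_d$ goes to $y_{L-d}$ in $L-d$ sweeps. Therefore, for $0<d<L/2$, two successive returns give
$$y_d\longmapsto y_{L-\pi(d)}\longmapsto y_{\pi(d)}$$
in $L-w(d)/2+(\pi(d)-d)/2$ sweeps. This proves the bijection, and summing over $d\in Z$ gives $\#\calo$.

It remains to compute the total. Let $H_i$ be the sum, over all sweeps of $\calo$, of the number of units in $B_i$ after step (i). On the first cycle of $B_i$, count the tokens at each position after step (ii), and add these counts over $\calo$. For $1\leq j\leq p_i-1$, the count at position $j$ in one sweep is the count at position $j+1$ in the next. So all $p_i$ positions have the same sum, namely $H_i/p_i$. The same holds on the second cycle. Thus $B_i$ contributes
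$$\Big(\frac{p_i-1}{p_i}+\frac{q_i-1}{q_i}\Big)H_i=\frac{2p_iq_i-p_i-q_i}{p_iq_i}\,H_i$$
to $\|\calo\|$, and it suffices to prove that $H_i=\sum_{d\in Z}(2-\chi_i(d))p_iq_i$.

By Lemma~\ref{lem:scatter}, the quantity analogous to $H_i$ for the run of $d$ is $(2-\chi_i(d))p_iq_i$. If $d=0$, the run is the whole orbit. Otherwise the run consists of the first $d$ sweeps of a lone unit, the orbit segment from $y_d$ to $y_{L-\pi(d)}$, and the last $\pi(d)$ sweeps of a lone unit. In the orbit segment from $y_{L-\pi(d)}$ to $y_{\pi(d)}$, both units enter and leave blocks on the timetable of a lone unit, because $L-\pi(d)$ lies in no $G_i$. One of them makes its last $\pi(d)$ sweeps and the other makes its first $\pi(d)$ sweeps. As $d$ ranges over $Z$, the runs therefore account for exactly the terms of $H_i$.
\end{proof}

\subsection{Counterexamples}

For the rest of the paper, let
$$X=B(3,4)=[2]\sqcup[3],\qquad Y=B(2,3)=[1]\sqcup[2],$$
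and let
$$P_0=X\oplus Y\oplus X\oplus Y,\qquad Q_0=X\oplus X\oplus Y\oplus Y.$$
These posets, drawn in Figure~\ref{fig:posets}, have sixteen elements and isomorphic comparability graphs.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.5]
\begin{scope}
\draw[thick] (0,0)--(0,8.5);
\draw[thick] (2,0)--(2,9);
\draw[thick] (0,2)--(2,3) (2,2)--(0,3.5) (0,3.5)--(2,5) (2,4)--(0,5) (0,7)--(2,8) (2,7)--(0,8.5);
\foreach \y in {0,2,3.5,5,7,8.5} \fill (0,\y) circle [radius=0.18];
\foreach \y in {0,...,9} \fill (2,\y) circle [radius=0.18];
\node at (-1.8,4.5) {$P_0=$};
\end{scope}
\begin{scope}[shift={(9,0)}]
\draw[thick] (0,0)--(0,8.5);
\draw[thick] (2,0)--(2,9);
\draw[thick] (0,2)--(2,3) (2,2)--(0,3) (0,5)--(2,6) (2,5)--(0,6.5) (0,6.5)--(2,8) (2,7)--(0,8.5);
\foreach \y in {0,2,3,5,6.5,8.5} \fill (0,\y) circle [radius=0.18];
\foreach \y in {0,...,9} \fill (2,\y) circle [radius=0.18];
\node at (-1.8,4.5) {$Q_0=$};
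\end{scope}
\end{tikzpicture}
\caption{The posets of Theorem~\ref{thm:sixteen}.}
\label{fig:posets}
\end{figure}

\begin{thm}\label{thm:sixteen}
Rowmotion on each of $\calc_2(P_0)$ and $\calc_2(Q_0)$ has fourteen orbits of size $33$ and three other orbits. The other orbits have sizes $18,18,21$ for $P_0$ and sizes $15,21,21$ for $Q_0$. In particular, Conjecture~\ref{conj:hopkins} is false.
\end{thm}

\begin{proof}
Both stacks have $L=33$. By Example~\ref{ex:small}, Theorem~\ref{thm:orbits} applies, and in both cases $\pi=(1\ 5)^2$ is the identity. So there is one orbit for each $d\in\{0,\dots,16\}$, of size $33-w(d)/2$. We have $w(d)=0$ unless $d\in\{1,2,5\}$.

For those three values, each copy of $X$ contributes $12$ to $w(d)$. A copy of $Y$ contributes $6$ if it is reached with interval $1$, and nothing otherwise. Thus $w(2)=24$ in both stacks. In $P_0$, the two copies of $Y$ are separated by a copy of $X$, so each of $d=1$ and $d=5$ reaches exactly one of them with interval $1$. This gives $w(1)=w(5)=30$. In $Q_0$, both copies of $Y$ are reached with interval $d$, so $w(1)=36$ and $w(5)=24$.
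\end{proof}

The orders of the two maps are $1386$ and $1155$.

\begin{ex}
Figure~\ref{fig:orbit} shows the orbit of size $15$ in $\calc_2(Q_0)$, which can be checked directly from Proposition~\ref{prop:tokens}. As a further check, the orbit sizes in Theorem~\ref{thm:sixteen} add up to $519$ for each poset. A copy of $X$ has $11$ labelings holding one unit and $48$ holding two, and for $Y$ these numbers are $5$ and $12$. So a direct count gives
$$\#\calc_2(P_0)=1+32+2(48+12)+(11^2+5^2+4\cdot 11\cdot 5)=519.$$
\end{ex}

\begin{figure}[htb]
\centering
\begin{tabular}{c||c|c|c|c||c}
&$X$&$X$&$Y$&$Y$&slack\\\hline\hline
$y_1$&1/1&&&&1\\
$\row(y_1)$&12/12&&&&0\\
$\row^2(y_1)$&02/23&&&&0\\
$\row^3(y_1)$&1/3&1/1&&&0\\
$\row^4(y_1)$&2/0&2/2&&&0\\
$\row^5(y_1)$&0/1&0/3&&&0\\
$\row^6(y_1)$&1/2&1/0&&&0\\
$\row^7(y_1)$&2/3&2/1&&&0\\
$\row^8(y_1)$&&01/12&&&0\\
$\row^9(y_1)$&&12/23&&&0\\
$\row^{10}(y_1)$&&2/3&1/1&&0\\
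$\row^{11}(y_1)$&&&01/12&&0\\
$\row^{12}(y_1)$&&&1/2&1/1&0\\
$\row^{13}(y_1)$&&&&01/12&0\\
$\row^{14}(y_1)$&&&&1/2&1
\end{tabular}
\caption{The orbit of $y_1$ in $\calc_2(Q_0)$. Each entry lists the positions of the tokens on the first cycle, and then those on the second. A blank entry is an empty block.}
\label{fig:orbit}
\end{figure}

The second part of the conjecture also fails on its own.

\begin{prop}\label{prop:ddeg}
There are posets with isomorphic comparability graphs whose orbits at height two have the same sizes, but for which no bijection preserves both sizes and totals.
\end{prop}

\begin{proof}
Let $W=B(2,5)$, and write exponents for repeated ordinal sums. Take
$$P=W^6\oplus X\oplus Y^{10}\oplus X,\qquad Q=W^3\oplus Y^5\oplus X\oplus W^3\oplus Y^5\oplus X.$$
Both have $L=127$, and $\pi$ is the identity. The values of $(pq,\,2pq-p-q)$ for $W$, $Y$, $X$ are $(10,13)$, $(6,7)$, $(12,17)$.

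For $d\notin\{1,5\}$, Theorem~\ref{thm:orbits} gives the same size and total in both posets, and the size is $127$, $115$, or $97$. For $d\in\{1,5\}$, we have $\chi_i(d)=1$ at both copies of $X$. In $P$, the other blocks with $\chi_i(d)=1$ are six copies of $W$ when $d=1$, and ten copies of $Y$ when $d=5$. In $Q$, they are three copies of $W$ and five of $Y$ for either value of $d$. In all four cases $w(d)=84$, so the orbit has size $85$. The two totals are $252$ and $260$ in $P$, but they are both $256$ in $Q$.
\end{proof}

\subsection{Prescribing the orbits}

We now show that $\pi$ can be any permutation of finite support.

\begin{lemma}\label{lem:generate}
The involutions $\sigma_{p,q}$ generate the group of all finitely supported permutations of the positive integers.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group they generate. We first show that $\Gamma$ is transitive. Let $p$ and $\delta$ be odd with $1\leq\delta<p$. Taking $i=(p+2+\delta)/2$ and $j=(p-\delta)/2$ gives
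$$\delta=p(p+2)-ip-j(p+2),\qquad \sigma_{p,p+2}(\delta)=\delta(p+1).$$
With $\delta=1$, this puts every even number greater than $2$ in the orbit of $1$. It then does the same for every odd number. Finally, $\sigma_{3,5}(2)=7$.

Call two positive integers equivalent if they are equal or their transposition lies in $\Gamma$. This is an equivalence relation, and $\Gamma$ permutes its classes. Let $S$ be the class of $1$. Since $\sigma_{3,4}=(1\ 5)$, we have $5\in S$.

Let $q>5$ be coprime to $5$. Then $5\notin G(5,q)$, so $\sigma_{5,q}$ fixes $5$ and hence preserves $S$. Choose $j\in\{1,2,3,4\}$ with $jq\equiv-1\pmod 5$. Then $1=5q-5i-jq$ for some $i\geq1$, and
$$\sigma_{5,q}(1)=|(5-2j)q-1|\geq q-1.$$
So $S$ is infinite. Every element of $\Gamma$ has finite support, and therefore fixes a point of $S$ and preserves $S$. By transitivity, $S$ contains all positive integers. Thus $\Gamma$ contains every transposition.
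\end{proof}

\begin{thm}\label{thm:universal}
Let $\alpha$ and $\beta$ be permutations of $\{1,\dots,n\}$ with the same sign. There is a constant $K$ such that, for every sufficiently large odd $L$, there are posets $P$ and $Q$ with the following properties.
\begin{enumerate}
\item They have width at most two, $L$ order ideals, and isomorphic comparability graphs.
\item Extend $\alpha$ to $\{0,\dots,(L-1)/2\}$ by fixed points. The orbits of $\calc_2(P)$ are in bijection with the cycles of $\alpha$, and a cycle of length $c$ corresponds to an orbit of size between $cL-K$ and $cL$.
\item The same holds for $Q$ and $\beta$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\alpha^{-1}\beta$ is even, it is a product of commutators in the symmetric group. So we can write
$$\beta=\alpha\prod_r u_rv_ru_r^{-1}v_r^{-1},\qquad \alpha=\alpha\prod_r u_ru_r^{-1}v_rv_r^{-1}.$$
On the right sides, express $\alpha$, $u_r$, and $v_r$ as words in the involutions $\sigma_{p,q}$, using Lemma~\ref{lem:generate}. Express the inverses by the reversed words. We obtain words for $\alpha$ and $\beta$ that are rearrangements of one another.

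Form the corresponding stacks, so that their permutations $\pi$ are $\alpha$ and $\beta$. Add a block $B(1,N)$ on top of each. This changes neither $\pi$ nor $w$, and by choosing $N$ we can make the lap time any sufficiently large odd $L$. Now apply Theorem~\ref{thm:orbits}. Since $w$ has finite support, we may take $K$ to be the larger of the two sums $\sum_d w(d)/2$.
\end{proof}

\begin{remark}
The hypothesis on signs is necessary. If $P$ and $Q$ have the same comparability graph, then $\row_P$ and $\row_Q$ are products of the same involutions of the same set. So their numbers of orbits have the same parity. Taking $\alpha$ to be the identity and $\beta$ a long cycle of odd length shows that the ratio between the largest orbit sizes is unbounded.
\end{remark}

\section{Graded autonomous subsets}\label{sec:graded}

\subsection{Rank toggles}

Let $A$ be a graded poset with ranks $A_0,\dots,A_r$, so that each maximal chain has one element in each rank. For a labeling $g$ of $A$, let $\lambda_i$ be the smallest label on $A_i$. Let $\bg$ be obtained by subtracting $\lambda_i$ from every label on $A_i$, for each $i$. Then $\bg$ is \textbf{reduced}, meaning that it has a zero in each rank. We write $g=(\lambda_0,\dots,\lambda_r;\bg)$. Since the largest weights are attained on maximal chains,
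\begin{equation}\label{eq:split}
\mu(g)=\mu(\bg)+\sum_i\lambda_i,\qquad m_x(g)=m_x(\bg)+\sum_i\lambda_i.
\end{equation}

The following lemma is a chain polytope counterpart of Grinberg and Roby's separation of birational rowmotion on a graded poset into a cyclic shift and a homogeneous part~\cite{GR16}.

\begin{lemma}\label{lem:graded}
There is a permutation $\rho$ of the reduced labelings of $A$, preserving $\mu$, with the following property. For every $h\geq\mu(g)$, rowmotion at height $h$ on $A$ and on its dual $A^*$ are given by
\begin{align*}
\row_A(g)&=(s,\lambda_0,\dots,\lambda_{r-1};\ \rho\bg),\\
\row_{A^*}(g)&=(\lambda_1,\dots,\lambda_r,s;\ \rho^{-1}\bg),
\end{align*}
where $s=h-\mu(g)$. If $r=0$, then $\rho$ is an involution.
\end{lemma}

\begin{proof}
Toggle all of $A_i$ at height $h$. The elements of $A_i$ are pairwise incomparable, so by~\eqref{eq:split} the new label of $x\in A_i$ is
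$$h-m_x(g)=s+\big(\mu(\bg)-m_x(\bg)\big).$$
Some heaviest chain meets $A_i$, so the expression in parentheses has minimum $0$ on $A_i$. Hence $\lambda_i$ is replaced by $s$, and $\bg$ is replaced by the reduced labeling $\theta_i\bg$ obtained by toggling $A_i$ at height $\mu(\bg)$.

For $x\in A_i$ we have $m_x(\theta_i\bg)=\mu(\bg)-\bg(x)$. Since $\bg$ has a zero on $A_i$, this gives $\mu(\theta_i\bg)=\mu(\bg)$. So $\theta_i$ is an involution on reduced labelings that does not depend on $h$. By~\eqref{eq:split}, the new slack is the old $\lambda_i$.

Thus toggling $A_i$ exchanges $\lambda_i$ with the slack and applies $\theta_i$. Rowmotion on $A$ does this for $i=0,\dots,r$, and rowmotion on $A^*$ does it in the opposite order. Take $\rho=\theta_r\cdots\theta_0$.
\end{proof}

\subsection{The conjecture for graded posets}

In the next theorem, only the autonomous subset is assumed to be graded.

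\begin{thm}\label{thm:dualize}
Let $Q$ be obtained from $P$ by dualizing a graded autonomous subset $A$. For every $\ell$, there is a permutation $\Psi$ of $\calc_\ell(P)=\calc_\ell(Q)$ such that
$$\Psi\row_P=\row_Q\Psi.$$
Moreover, $\sum_{g\in\calo}g(x)=\sum_{g\in\calo}(\Psi g)(x)$ for every $\row_P$-orbit $\calo$ and every $x\in P$.
\end{thm}

\begin{proof}
The orbits of $\rho$ are finite because $\rho$ preserves $\mu$. Choose a base point $b$ in each, and set $\iota(\rho^nb)=\rho^{-n}b$. Then $\iota$ preserves each $\rho$-orbit, and $\iota\rho=\rho^{-1}\iota$. Let $\Psi$ keep the labels outside $A$, and act on the labels of $A$ by
$$(\lambda_0,\dots,\lambda_r;\ \bg)\longmapsto(\lambda_r,\dots,\lambda_0;\ \iota\bg).$$
This preserves $\mu(g|_A)$. By Lemma~\ref{lem:autonomous}(2), the map $\Psi$ permutes $\calc_\ell(P)$ and commutes with every toggle outside $A$. It also preserves the height at which $A$ is toggled.

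Write $\row_P=URD$ and $\row_Q=UR^*D$ as in Lemma~\ref{lem:autonomous}(3). Lemma~\ref{lem:graded} gives $\Psi R=R^*\Psi$, which proves the first claim.

The second claim is clear for $x\notin A$. For $x\in A_i$ we have $g(x)=\lambda_i+\bg(x)$. Each application of $\row_P$ moves $\lambda_j$ to position $j+1$ for $j<r$, so the sum of $\lambda_j$ over $\calo$ is independent of $j$. In particular, it is the same for $j=i$ and $j=r-i$. Meanwhile $\bg$ runs through one $\rho$-orbit a whole number of times, and $\iota$ permutes that orbit. So the sum of $\bg(x)$ is preserved too.
\end{proof}

\begin{cor}\label{cor:graded}
If $P$ is graded, then Conjecture~\ref{conj:hopkins} holds for $P$ at every height.
\end{cor}

\begin{proof}
The maximal chains of a poset are the maximal cliques of its comparability graph. So every poset in a sequence given by Theorem~\ref{thm:dpw} is graded. By Theorem~\ref{thm:dualize}, it suffices to show that an autonomous subset $A$ of a graded poset is graded.

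Let $C_1$ and $C_2$ be maximal chains of $A$, and extend $C_1$ to a maximal chain $C$ of the whole poset. Then $(C\setminus C_1)\cup C_2$ is a chain. No element of $A$ can be added to it. Any outside element that could be added would be comparable with all of $A$, and so could have been added to $C$. Hence this chain is maximal, and $\#C_1=\#C_2$.
\end{proof}

\subsection{Counterexamples at every height}

Lemma~\ref{lem:graded} shows that the weight $\mu(\bg)$ stays inside a graded autonomous subset forever. We use a large antichain to retain $\ell-2$ units in this way.

\begin{thm}\label{thm:heights}
Fix $\ell\geq2$, and let $E_m$ be an antichain with $m$ elements. For all sufficiently large $m$, the posets
$$P_m=E_m\oplus[1]\oplus P_0,\qquad Q_m=E_m\oplus[1]\oplus Q_0$$
have isomorphic comparability graphs but different multisets of orbit sizes at height $\ell$.
\end{thm}

\begin{proof}
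For a poset $P$, let $F(P,j)$ be the number of fixed points of $\row_P^{34}$ on $\calc_j(P)$. This number is determined by the orbit sizes. Put $e(j)=F(Q_1,j)-F(P_1,j)$.

The posets $P_1=B(1,3)\oplus P_0$ and $Q_1=B(1,3)\oplus Q_0$ are stacks with $L=35$. They have the same $\pi$ and $w$ as $P_0$ and $Q_0$. Clearly $e(0)=0$, and $e(1)=0$ because both have a single orbit at height one. At height two, Theorem~\ref{thm:orbits} gives orbits of size $35$, together with orbits of sizes $20,20,23$ for $P_1$ and $17,23,23$ for $Q_1$. Hence $e(2)=17$.

Now let $g\in\calc_\ell(P_m)$. Write its restriction to $E_m$ as $(\lambda_0;\bg)$, and put $u=\mu(\bg)$. Replacing $E_m$ by one element labeled $\lambda_0$ produces a labeling $g'\in\calc_{\ell-u}(P_1)$. The correspondence $g\mapsto(\bg,g')$ is a bijection onto all such pairs. Every maximal chain meets $E_m$, so by Lemmas~\ref{lem:autonomous} and~\ref{lem:graded}, rowmotion acts as the involution $\rho$ on $\bg$ and as rowmotion at height $\ell-u$ on $g'$. The same is true for $Q_m$.

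Let $c_m(u)$ be the number of labelings of $E_m$ with minimum $0$ and maximum $u$. Since $34$ is even,
$$F(Q_m,\ell)-F(P_m,\ell)=\sum_{u=0}^{\ell-2}c_m(u)\,e(\ell-u).$$
We have $(u+1)^m-2u^m\leq c_m(u)\leq(u+1)^m$, and the numbers $e(j)$ do not depend on $m$. So the right side, divided by $(\ell-1)^m$, tends to $17$ as $m\to\infty$. In particular, it is nonzero for large $m$.
\end{proof}

Together with Hopkins's theorem for $\ell=1$, this shows that height one is the only positive height at which Conjecture~\ref{conj:hopkins} holds for all posets.

\section{Future directions}\label{sec:future}

The posets in Theorem~\ref{thm:heights} depend on $\ell$. We do not know whether $P_0$ and $Q_0$ themselves have different orbit structures at every height $\ell\geq2$. Deciding this may require a version of Lemma~\ref{lem:scatter} for arbitrarily many units. We also do not claim that sixteen elements is the minimum. Four blocks are needed within our family, however. Cyclically permuting the blocks conjugates rowmotion, reversing their order gives the dual poset up to isomorphism, and these operations produce every ordering of three blocks.

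It would be interesting to characterize the posets $A$ that can be dualized inside any larger poset, at any height, without changing the orbit sizes. Graded posets have this property by Theorem~\ref{thm:dualize}, and self-dual posets have it trivially. Theorem~\ref{thm:sixteen} shows that $X\oplus Y$ does not.

Finally, chain polytope toggles have birational lifts~\cite{JR20}, which again depend only on the comparability graph. Our arguments count integer points, so they do not decide whether birational rowmotion on $P_0$ and on $Q_0$ are conjugate by some birational map. A natural first step would be to compare the degree growth of their iterates.

\end{document}
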